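# Exact Scaling of Factorial Moments and Optimal Recovery of Long-Range Correlations in Non-Stationary Gait Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract**

The scaling law of factorial moments (FM) is derived for a single record of a correlated Gaussian series, when both the number of bins and the window size vary. The intermittency indices are given by capacities, and they determine the Hurst exponent $H$. They are unchanged by any increasing distortion and by any bounded trend, however irregular. When a disturbance of size $B\ge1$ may also depend on the signal, $H$ can be recovered from $N$ strides if and only if $B=o(\sqrt{\ln N})$. The exact minimax rate is $(B/\sqrt{\ln N})^{\beta/(\beta+1-H)}$, where $\beta$ measures the smoothness of the spectrum.

**Keywords:** Factorial moments; Gait time series; Long-range correlations; Capacity; Minimax rate

Stride intervals in healthy walking show power-law correlations [1]. Yang, Zhao, Zhuo and Wu [2] proposed to study them with FM. For two healthy walkers they reported a power law in the ratio of the number of bins to the window size. They observed saturation for large windows, and no power law for a Parkinsonian walker. They also argued that FM is insensitive to noise and non-stationarity. The evidence was three records, and no relation between the FM indices and the correlation exponent was given.

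In this paper we derive such a law, with its exponents and its saturation boundary (Theorem 1), and relate it to $H$ (Theorem 2). We then construct an optimal estimator of $H$ under disturbances that the existing robust methods do not allow (Theorem 3). The work is theoretical, and no data are analysed.

## I. Gait Time Series and DFA Method

We describe a record of $N$ gait intervals by

$$Y_t=G(X_t+\mu_t),\qquad |\mu_t|\le B,\qquad t=1,\dots,N. \tag{1}$$

Here $X$ is a centred stationary Gaussian series, and $G$ is an unknown strictly increasing function. The term $\mu$ collects trends, changes of pace and bounded noise. It need not be smooth and may jump at every stride. We write $Z_t=X_t+\mu_t$.

Long-range correlation is specified through the spectral density of $X$,

$$f(\lambda)=\frac1{2\pi}|1-e^{i\lambda}|^{-2d}g(\lambda),\qquad d=H-\tfrac12,\qquad|\lambda|\le\pi.$$

Fix $A>1$, $0<\beta<1$ and $\frac12<H_+<1$. The class $\mathcal F$ consists of these densities with

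$$\tfrac12\le H\le H_+,\qquad A^{-1}\le g\le A,\qquad |g(\lambda)-g(0)|\le A|\lambda|^\beta .$$

Constant $g$ gives the ARFIMA$(0,d,0)$ series. ARFIMA models are in current use for gait [3].

Detrended fluctuation analysis (DFA) [4] removes trends that are locally polynomial. Later estimators of $H$ tolerate smooth trends [5], or level shifts and trends whose power is concentrated at the lowest frequencies [6,7]. Ordinal methods tolerate an unknown $G$ [8]. Under those assumptions polynomial rates are available. To our knowledge, no estimator was known to be consistent in model (1), even when $G$ is the identity.

The covariance alone cannot solve the problem. Let $X$ be white noise and $\mu_t=B\,\mathrm{sign}(U_t)$, where $U$ is an independent ARFIMA series with exponent $H'>\frac12$. At lag $k\ge1$ the covariance of $Z$ is $(2B^2/\pi)\arcsin r_U(k)\sim ck^{2H'-2}$. The mean-square DFA fluctuation of every order, the mean periodogram and the wavelet variances are therefore those of an undisturbed Gaussian series with exponent $H'$. This happens for every $B>0$.

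Below, $c$ and $C$ denote positive constants, $\Phi$ is the standard normal distribution function, and $\bar\Phi=1-\Phi$. In the results on FM and in the upper bounds we take $\operatorname{Var}X_t=1$. The rescaling is absorbed in $G$ and changes $A$ and $B$ only by bounded factors.

## II. Factorial Moments (FM)

Let $\mathrm{rk}(t)$ be the rank of $Y_t$ in increasing order, with ties broken arbitrarily. Put stride $t$ in bin $\lceil M\,\mathrm{rk}(t)/N\rceil$. These $M$ equally populated bins implement the cumulative transformation of [9], which is mentioned in [2] but not used there. They make the analysis independent of $G$.

As in [2], each window of $w$ successive strides is one case. If $n_m$ is the occupation number of bin $m$, the FM [10] of order $q\ge2$ is

$$F_q(w,M)=M^{q-1}\sum_{m=1}^M\frac{\langle n_m(n_m-1)\cdots(n_m-q+1)\rangle}{w(w-1)\cdots(w-q+1)},$$

where the average runs over the $N'=N-w+1$ windows. Thus $F_q/M^{q-1}$ is the average fraction of the $q$-subsets of a window that lie in one bin. Using $w^q$ in the denominator changes $F_q$ only by a bounded factor.

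For a finite set $T$ of times with covariance matrix $R$, define the capacity

$$\operatorname{Cap}(T)=1\big/\min_p\,p^\top Rp,\qquad \kappa_q=\operatorname{Cap}(\{1,\dots,q\}),$$

where $p$ ranges over probability vectors on $T$. Let $p$ be the minimiser, $\kappa=\operatorname{Cap}(T)$ and $h=\kappa Rp$. Then

$$h_t\ge1\ \ (t\in T),\qquad h^\top R^{-1}h=\kappa,\qquad \mathbf 1^\top R^{-1}\mathbf 1\ge\kappa. \tag{2}$$

The first relation is the first-order condition for the minimum, and the last is the Cauchy–Schwarz inequality. For $v\ge0$,

$$e^{-\kappa v^2/2-C_T(1+v)}\le P(X_t>v\text{ for all }t\in T)\le e^{-\kappa v^2/2}. \tag{3}$$

The upper bound holds because the event forces $\sum p_tX_t>v$. The lower bound follows by integrating the density over the cube $vh+(0,1)^T$.

These facts are known. Capacity governs joint Gaussian tails [11], high excursions [12], and persistence and entropic repulsion under long memory [13]. Diagonal Gaussian copulas have also been used to describe correlated series [14]. What is added here is the behaviour of the full FM, with data-dependent bins, on one non-stationary record.

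For $b\ge0$ define

$$\phi_q(b)=\Big[\,q-1-\min_{q_1+\dots+q_k=q}\Big(\sum_{j=1}^k\kappa_{q_j}+b(q-k)\Big)\Big]_+ , \tag{4}$$

where the minimum is over all partitions of $q$ into positive integers.

**Theorem 1.** Suppose that the correlation $r(k)$ of $X$ is non-increasing and is $O(k^{-\gamma})$ for some $\gamma>0$, and that $\inf f>0$. Let $\mu$ be deterministic or independent of $X$, with $B=o(\sqrt{\ln N})$. Fix $q$, and let $N\to\infty$ with $q\le w\le N/2$ and

$$\frac{\ln M}{\ln N}\to a\in(0,1),\qquad \frac{\ln w}{\ln M}\to b<\infty .$$

Then the following hold, with $o(1)$ understood in probability.

(i) $F_q\le M^{\phi_q(b)+o(1)}$.

(ii) If $\phi_q(b)>0$ and some minimising partition satisfies $a(b+\sum_j\kappa_{q_j})<1$, then $F_q=M^{\phi_q(b)+o(1)}$.

(iii) If $b=0$ and $a\min(q-1,\kappa_q)>1$, then $F_q=0$ with probability tending to one.

Moreover $\phi_q(0)=(q-1-\kappa_q)_+$. If $\kappa_j$ is concave in $j$, then $\phi_q(b)=[(q-1)(1-b)-\kappa_q]_+$.

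For fixed windows with $\phi_q(0)>0$, parts (ii) and (iii) show that the power law extends to $M\approx N^{1/\kappa_q}$ and no further.

We first need a variance bound.

**Lemma 1.** Let $V$ be a centred stationary Gaussian series with spectral density bounded below and correlations $O(k^{-\gamma})$. Attach to each window the same number of indicator variables, each depending on at most $q$ values of $V$ in that window. Let $S$ be the sum of all the indicators, and let $\bar p\ge1/N$ be their average expectation. For each $\eta>0$ and large $N$,

$$\frac{\operatorname{Var}S}{(ES)^2}\le C\,\frac{w+N^\eta}{N\bar p}+N^{-\gamma\eta/2}.$$

*Proof.* For windows whose starting points differ by at most $w+N^\eta$, use $EII'\le EI$. This gives the first term.

For the other pairs, all cross-covariances are $O(N^{-\gamma\eta})$ and the inverse covariance matrices are bounded. On the cube $|x|_\infty\le\ln N$, the joint density is therefore at most $1+CN^{-\gamma\eta}\ln^2N$ times the product of the two marginal densities. The complement of the cube has probability at most $Ce^{-c\ln^2N}$, which is negligible against $\bar p^2$. ∎

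*Proof of Theorem 1.* Condition on $\mu$; all estimates are uniform in it. Put $u=\sqrt{2\ln M}$, so that $B=o(u)$, and fix a small $\varepsilon>0$. Note that $r\ge0$, so $\operatorname{Cap}(T)\le|T|$.

(1). *The bins are narrow.* Let $v=(1-\varepsilon)u$. For each integer $j$ with $|j|\le v+2$, put

$$\Delta_j=M^{\varepsilon-1}e^{j^2/2},$$

which is less than one for large $N$. Cut $[j,j+1)$ into equal cells of length between $\Delta_j/2$ and $\Delta_j$. Let $\mathcal E$ be the event that every cell contains more than $N/M+1$ of the values $Z_t$. We show that $P(\mathcal E)\to1$.

Choose $0<\sigma^2<2\pi\inf f$ and write $X=V+\sigma\xi$, where $\xi$ is standard white noise independent of $V$. The event $|V_t-(1-\sigma^2)j|\le1$ has probability $e^{-(1-\sigma^2)j^2/2}M^{o(1)}$. Apply Lemma 1 with $w=1$ and $\eta<1-a$, and take a union bound over the $O(u)$ values of $j$. With probability tending to one, for every $j$ the number of such $t$ is at least half its mean.

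Given $V$, the $Z_t$ are independent. Each of these $t$ falls in a specified cell of $[j,j+1)$ with probability at least

$$c\,\Delta_j\exp\!\Big(-\frac{(\sigma^2|j|+B+2)^2}{2\sigma^2}\Big)=\Delta_je^{-\sigma^2j^2/2}M^{o(1)}.$$

The conditional mean count of a cell is thus at least $(N/M)M^{\varepsilon-o(1)}$. Chernoff's bound and a union bound over the $O(uM)$ cells prove the claim.

(2). *The probability of a coincidence.* On $\mathcal E$, two members of one bin cannot lie on opposite sides of a cell. If a $q$-set $T$ lies in one bin, there are therefore two possibilities.

In the first, some value $Z_t$ with $t\in T$ lies in $[-v,v]$, say in $[j,j+1)$. The other values are then in the same cell or an adjacent one, hence within $\Delta_jM^{o(1)}$ of it. Since $\|R^{-1}\|\le\sigma^{-2}$, relation (2) bounds the joint density on $[j-1,j+2]^T$ by $e^{-\operatorname{Cap}(T)j^2/2}M^{o(1)}$. The probability of this case is at most

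$$M^{-(1-\varepsilon)(q-1)+o(1)}\max_{|j|\le v+1}e^{(q-1-\operatorname{Cap}(T))j^2/2}.$$

In the second, all the values exceed $v$, or all lie below $-v$. By (3), this has probability at most $2e^{-\operatorname{Cap}(T)(v-B)^2/2}$.

Hence, uniformly in $T$,

$$P(\mathcal E,\ T\text{ lies in one bin})\le M^{-\min(q-1,\operatorname{Cap}(T))+2q\varepsilon+o(1)}. \tag{5}$$

(3). *The upper bounds.* Because $r$ is non-increasing, every $j$-set has capacity at least $\kappa_j$. For $b=0$, a union bound in (5) over at most $Nw^q=NM^{o(1)}$ sets proves (iii).

For (i), choose $D$ with $q^2r(D)\le\varepsilon$. Split $T$ into clusters at all gaps longer than $D$. Let their sizes be $q_1,\dots,q_k$, and put $K=\sum\kappa_{q_j}$. Give cluster $j$ total mass $\kappa_{q_j}/K$, distributed by its own minimiser. The resulting vector has $p^\top Rp\le1/K+r(D)$, so $\operatorname{Cap}(T)\ge K-\varepsilon$.

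The fraction of $q$-subsets of a window that have $k$ clusters is at most $Cw^{k-q}$. Summing (5) gives

$$E[F_q;\mathcal E]\le M^{\phi_q(b)+(2q+1)\varepsilon+o(1)}.$$

Markov's inequality proves (i), since $\varepsilon$ is arbitrary.

(4). *The lower bound.* Now let $v=(1+\varepsilon)u$. The expected number of $t$ with $X_t>v-2B$ is $o(N/M)$. So, with probability tending to one, every $t$ with $X_t>v$ belongs to the top bin.

Take the partition in (ii), and put $K=\sum\kappa_{q_j}$. Each window contains $\binom{w-q+k}{k}\ge cw^k$ sets formed by disjoint runs of lengths $q_1,\dots,q_k$, in that order. Since $r\ge0$, Slepian's inequality [15] and (3) show that $X$ exceeds $v$ throughout any such set with probability at least $M^{-(1+\varepsilon)^2K-o(1)}$.

Count these events over all windows. As $a(b+K)<1$, Lemma 1 with small $\varepsilon$ and $\eta$ shows that the count exceeds half its mean with probability tending to one. Therefore

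$$F_q\ge c\,M^{q-1}w^{k-q}M^{-(1+\varepsilon)^2K-o(1)}.$$

Together with (i), this proves (ii).

(5). *The simplified formulas.* Cut $\{1,\dots,q\}$ into runs of lengths $q_j$, on which $p$ has masses $m_j$. Dropping the non-negative cross terms gives

$$p^\top Rp\ge\sum_j m_j^2/\kappa_{q_j}\ge1\Big/\sum_j\kappa_{q_j}.$$

Thus $\kappa_q\le\sum\kappa_{q_j}$, which is the statement for $b=0$.

Next put $e(j)=(1-b)(j-1)-(\kappa_j-1)$. The bracket in (4) is the maximum of $\sum e(q_j)-1$ over partitions. If $\kappa_j$ is concave, then $e$ is convex with $e(1)=0$, so

$$\sum_j e(q_j)\le\frac{q-k}{q-1}\,e(q)\le\max(0,e(q)).$$

Hence $\phi_q(b)=(e(q)-1)_+$. ∎

We next connect the capacities with $H$. Let $\tau_w^2$ be the variance of the mean of $w$ successive values of $X$. The leading order of $\kappa_w$ follows from the work of Adenstedt [16]; see also [12,13]. We need a uniform error term as well.

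**Theorem 2.** Uniformly over $\mathcal F$ and $w\ge1$, both $\kappa_w^{-1}$ and $\tau_w^2$ are of order $w^{2H-2}$. Each has the form

$$c_f\,w^{2H-2}\big(1+O(w^{-\beta})\big),$$

with its own constant $c_f\in[c,C]$. For the ARFIMA$(0,d,0)$ series of unit variance,

$$\kappa_q=\prod_{j=1}^{q-1}\Big(1+\frac{2-2H}{j}\Big), \tag{6}$$

and this sequence is concave.

*Proof.* Let $f_0$ be the density with $g\equiv1$, and let $R_0$ be its covariance matrix. Adenstedt [16] showed that the best linear unbiased estimator of the mean of $w$ observations then has weights and variance

$$p_k\propto\frac{\Gamma(k+1-d)\,\Gamma(w-k-d)}{k!\,(w-1-k)!}\quad(0\le k<w),\qquad E_0=\frac{\Gamma(1-2d)}{\Gamma(1-d)^2}\prod_{j=1}^{w-1}\frac{j}{j+1-2d}.$$

The weights are positive, so they also minimise over probability vectors, and $R_0p=E_0\mathbf 1$. Dividing by the variance of $X_t$ gives (6). Concavity holds because $\kappa_{j+1}-\kappa_j=(2-2H)\kappa_j/j$ and $\kappa_j/j$ is non-increasing. Also $E_0=c(d)\,w^{2d-1}(1+O(1/w))$.

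The weights are symmetric. On the first half of the window they are non-increasing and at most $Cw^{d-1}(k+1)^{-d}$. To bound their Fourier transform, sum directly the terms within $1/|\lambda|$ of either end, and use summation by parts for the rest. This gives

$$|\hat p(\lambda)|\le C\min\big(1,(w|\lambda|)^{d-1}\big).$$

Since $\beta<1$, it follows that

$$I:=\int f_0|\hat p|^2|\lambda|^\beta d\lambda\le Cw^{2d-1-\beta}. \tag{7}$$

Using $p$ as a trial vector for $f$ gives $\kappa_w^{-1}\le g(0)E_0+AI$. Conversely, every probability vector $p'$ satisfies $p'^\top R_0p=E_0$. By Cauchy–Schwarz,

$$E_0^2\le\int f|\hat p'|^2\cdot\int\frac{f_0|\hat p|^2}{g}\le\int f|\hat p'|^2\cdot\Big(\frac{E_0}{g(0)}+A^3I\Big).$$

Hence $\kappa_w^{-1}=g(0)E_0(1+O(w^{-\beta}))$.

Equal weights also obey the Fourier bound, and hence (7). So $\tau_w^2$ differs by $O(w^{2d-1-\beta})$ from

$$\frac{g(0)}{2\pi w^2}\int_{-\pi}^\pi\frac{|1-e^{iw\lambda}|^2}{|1-e^{i\lambda}|^{2+2d}}\,d\lambda=g(0)\,c'(d)\,w^{2d-1}+O(w^{-2}).$$

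For the last equality, replace the denominator by $|\lambda|^{2+2d}$ and extend the integral to the real line. The two-sided order bounds for all $w$ follow from $A^{-1}f_0\le f\le Af_0$. ∎

Three properties of FM follow for series that satisfy the assumptions of both theorems.

(1). The indices are exactly invariant under increasing distortions and under bounded trends or noise independent of $X$. For the example of Section I, $\kappa_q=q$ and every index vanishes.

(2). The indices determine $H$. Define the Rényi dimensions by $\phi_q(0)=(q-1)(1-D_q)$. Then

$$D_q=\min\Big(1,\frac{\kappa_q}{q-1}\Big)\asymp q^{1-2H}.$$

Long-range correlation is present exactly when $D_q\to0$.

(3). A power law in $M$ does not by itself prove long-range correlation. For $r(k)=\rho^k$ with $0<\rho<1$, the vector $R^{-1}\mathbf 1=(1,1-\rho,\dots,1-\rho,1)/(1+\rho)$ is positive. So

$$\kappa_q=\frac{2+(q-2)(1-\rho)}{1+\rho},$$

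and $\phi_q(0)>0$ for large $q$. Here, however, $D_q\to(1-\rho)/(1+\rho)>0$.

## III. Applications to Gait Time Series Analysis

For an ARFIMA walker, Theorems 1 and 2 give

$$\max(F_q,1)=\max\Big\{1,\ \Big(\frac Mw\Big)^{q-1}M^{-\kappa_q}\Big\}\,M^{o(1)}$$

whenever $a(b+\kappa_q)<1$, with $\kappa_q$ given by (6). The ratio $M/w$ is, up to a constant, the box number introduced empirically in [2]. It is not the only scaling variable, and the extra factor $M^{-\kappa_q}$ is the one that carries $H$.

Power-law growth stops once $w$ exceeds about $M^{1-\kappa_q/(q-1)}$. Weak correlations also suppress it. For fixed windows, (6) gives the following indices.

| $H$ | $\phi_2$ | $\phi_3$ | $\phi_4$ | $\phi_5$ |
|---|---|---|---|---|
| 0.8 | 0 | 0.32 | 1.10 | 1.91 |
| 0.6 | 0 | 0 | 0 | 0.17 |

Both effects agree qualitatively with [2]. The bins there are not equally populated, so a numerical comparison would need a new analysis of the records.

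We now estimate $H$, and allow $\mu$ to depend on $X$ in any way. This includes bounded feedback and rounding of $X$. Put $z_t=\Phi^{-1}(\mathrm{rk}(t)/(N+1))$ and define

$$L_w^{\circ}=\max_s\ \min_{0\le k<w}z_{s+k},\qquad L_w=\max_s\ \frac1w\sum_{k=0}^{w-1}z_{s+k}.$$

The top bin contributes to $F_w(w,M)$ exactly when some window lies wholly inside it. Thus $L^\circ_w$ records, on the normal scale, the resolution at which this contribution vanishes. The statistic $L_w$ is not a factorial moment, but it is the maximum of a linear function of the same occupation numbers, with $M=N$.

Set $B'=B$ when using $L_w$, and $B'=B+\sqrt{\ln\ln N}$ when using $L_w^\circ$. Let $\hat w$ be the first power of two with $L_w\le B'w^\beta$, and put

$$\hat H=1+\log_2\frac{L_{2\hat w}}{L_{\hat w}}.$$

The same rule applies with $L^\circ$ in place of $L$. If the expression is undefined, put $\hat H=\frac12$. The rule uses $B$ and $\beta$, but neither $G$ nor $H$.

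**Theorem 3.** Let $B\ge1$.

(i) If $B=o(\sqrt{\ln N})$, each of the two estimators satisfies

$$|\hat H-H|\le C\Big(\frac{B'}{\sqrt{\ln N}}\Big)^{\beta/(\beta+1-H)}$$

with probability tending to one. This holds uniformly over $f\in\mathcal F$, all $G$, and all $\mu$ with $|\mu_t|\le B$.

(ii) Fix $H_0\in[\frac12,H_+)$ and put $\rho=\min(1,B/\sqrt{\ln N})$. There are two models of the form (1), with $G$ the identity and $f\in\mathcal F$, whose exponents are $H_0$ and $H_0+\delta$, where

$$\delta=c\,\rho^{\beta/(\beta+1-H_0)}.$$

Under one of them, any given estimator errs by at least $\delta/2$ with probability at least $\frac12-\frac1N$.

(iii) If $\mu$ is required to be independent of $X$, then (ii) holds with $\delta=c\,\rho^{2\beta/(\beta+2-2H_0)}$.

So $L_w$ attains the exact minimax rate at every $H<H_+$. The FM statistic $L_w^\circ$ does so when $B\ge\sqrt{\ln\ln N}$, and otherwise loses at most a factor of order $\sqrt{\ln\ln N}$. With or without independence, uniformly consistent estimation is possible if and only if $B=o(\sqrt{\ln N})$.

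A logarithmic rate was found in [17] for the variance of independent Gaussian data with bounded means. Coupled perturbations of independent data are studied in [18]. Our lower bound combines such a coupling with a low-frequency perturbation of the kind used in [19].

Write $\ell=\ln N$. The class $\mathcal F$ imposes no monotonicity on $r$, so we need a second counting lemma.

**Lemma 2.** Let $f\in\mathcal F$, and let $p$ be a probability vector on $w\le\ell^{1/\beta}$ successive times. Let $W_s$ be the moving average $\sum_kp_kX_{s+k}$, normalised to unit variance. For each $x\in[0,\sqrt{2\ell}-1]$, with probability $1-O(\ell^{-2})$,

$$\tfrac12N'\bar\Phi(x)\le\#\{s:W_s>x\}\le2N'\bar\Phi(x),\qquad \max_sW_s\le\sqrt{2\ell}+1.$$

*Proof.* Since $f\ge c$, the moving average has variance at least $c/w$ before normalisation. The spectral density of $W$ is therefore at most $Cwf$.

Choose $\nu\in(1,2]$ with $(2H_+-1)\nu<1$. Then $f$ is uniformly bounded in $L^\nu$. By the Hausdorff–Young inequality, the correlations of $W$ have norm at most $Cw$ for the conjugate exponent. So at most $\ell^C$ lags have correlation above $\ell^{-3}$ in modulus.

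At the other lags, the normal comparison inequality [20] gives

$$P(W_s>x,W_{s'}>x)\le\bar\Phi(x)^2+C\ell^{-3}e^{-x^2/(1+\ell^{-3})}\le\bar\Phi(x)^2(1+C\ell^{-2}).$$

The count therefore has relative variance at most $\ell^C/(N'\bar\Phi(x))+C\ell^{-2}$. This is $O(\ell^{-2})$, because $N'\bar\Phi(x)\ge e^{\sqrt\ell}$ for large $N$. Chebyshev's inequality gives the first assertion, and a union bound gives the second. ∎

*Proof of Theorem 3.*

(1). *The ranks recover the signal.* Apply Lemma 2 with $w=1$ to $X$ and to $-X$, at all integers $x\in[0,\sqrt{2\ell}-1]$. For $x\ge0$ we have $\bar\Phi(x+1)\le\bar\Phi(x)/3$. The counts and the bound on the maximum therefore place every order statistic $X_{(k)}$ within a constant of $\Phi^{-1}(k/(N+1))$.

For any disturbance, $|Z_{(k)}-X_{(k)}|\le B$ and $Z_t=Z_{(\mathrm{rk}(t))}$. Hence

$$\max_t|z_t-X_t|\le2B+C. \tag{8}$$

This holds on an event that depends only on $X$ and has probability $1-O(\ell^{-3/2})$.

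(2). *The size of the statistics.* Lemma 2 with equal weights and $x=\sqrt{2\ell}-1$, together with (8), gives

$$L_w=\sqrt{2\ell}\,\tau_w+O(B).$$

For $L_w^\circ$, take the minimiser $p$ that defines $\kappa_w$. Then $\min_kX_{s+k}\le W_s/\sqrt{\kappa_w}$, which gives an upper bound. For a lower bound, regress on $W_s$:

$$X_{s+k}=h_kW_s/\sqrt{\kappa_w}+\zeta_{s,k}.$$

Here $h_k\ge1$ by (2). The residuals $\zeta_{s,k}$ are independent of $W_s$ and have variance at most one.

Put $x=\sqrt{2\ell}-1$ and $y=\sqrt{2\ln(w\ell^2)}$. The expected number of $s$ with $W_s>x$ and $\min_k\zeta_{s,k}<-y$ is at most $N'\bar\Phi(x)\ell^{-2}$. By Markov's inequality and Lemma 2, with probability $1-O(\ell^{-2})$ some $s$ has $W_s>x$ and all residuals at least $-y$. Since $\kappa_w\ge1$, relation (8) now gives

$$L_w^\circ=\sqrt{2\ell/\kappa_w}+O(B+\sqrt{\ln\ell}).$$

A union bound makes both formulas valid simultaneously for all powers of two up to $\ell^{1/\beta}$.

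(3). *The choice of window.* Both statistics now have the form $\sqrt{2\ell}\,\theta_w+O(B')$. By Theorem 2,

$$\theta_w\asymp w^{H-1},\qquad \theta_{2w}/\theta_w=2^{H-1}\big(1+O(w^{-\beta})\big).$$

Put $w_*=(\sqrt\ell/B')^{1/(\beta+1-H)}$. It tends to infinity and is at most $\ell^{1/(2\beta)}$. Also

$$\sqrt\ell\,\theta_w\asymp B'w^\beta\,(w_*/w)^{\beta+1-H}.$$

The stopping condition therefore fails for $w\le cw_*$ and holds for $Cw_*\le w\le\ell^{1/\beta}$. So $\hat w\asymp w_*$. At $\hat w$ and $2\hat w$ the main term is of order $B'w_*^\beta$, and the error $O(B')$ has relative size $O(w_*^{-\beta})$. Hence $\hat H-H=O(w_*^{-\beta})$, which is (i).

(4). *Two admissible spectra.* Let $\Lambda\ge1$ and $\delta=c\Lambda^{-\beta}$. Take $f_0$ with exponent $H_0$ and $g\equiv1$, and put

$$f_1(\lambda)=f_0(\lambda)\max\big(1,|\Lambda\lambda|^{-2\delta}\big).$$

This density has exponent $H_0+\delta$. Its factor $g_1$ satisfies $g_1(0)=\Lambda^{-2\delta}$ and

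$$\ln\frac{g_1(\lambda)}{g_1(0)}=2\delta\ln\frac{|1-e^{i\lambda}|}{|\lambda|}+2\delta\ln_+|\Lambda\lambda|.$$

Since $\ln_+y\le y^\beta/\beta$, this is at most $Cc|\lambda|^\beta$ in modulus, and $|\ln g_1(0)|\le2c/\beta$. Thus $f_1\in\mathcal F$ when $c$ is small.

(5). *The coupling.* Generate $X^{(0)}$ and $X^{(1)}$ from one white noise, with transfer functions proportional to $\sqrt{f_0}$ and $\sqrt{f_1}$. Their difference $U$ is stationary Gaussian. Using $y^{-\delta}-1\le\delta y^{-\delta}|\ln y|$ on $(0,1)$,

$$\operatorname{Var}U_t=\int\big(\sqrt{f_1}-\sqrt{f_0}\big)^2\le C\delta^2\Lambda^{2H_0-2}.$$

Choose $\Lambda=\rho^{-1/(\beta+1-H_0)}$. Then $\operatorname{Var}U_t\le Cc^2\rho^2\le B^2/(4\ell)$ for small $c$. So $\max_{t\le N}|U_t|\le B$ with probability at least $1-2/N$.

In the first model, disturb $X^{(0)}$ by $U$ on this event and by zero otherwise. In the second, leave $X^{(1)}$ undisturbed. The two records coincide with probability at least $1-2/N$. When they coincide, no estimate is closer than $\delta/2$ to both exponents. This proves (ii).

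For (iii), take $U$ Gaussian and independent of $X^{(0)}$, with spectral density $f_1-f_0\ge0$, and put $X^{(1)}=X^{(0)}+U$. Now $\operatorname{Var}U_t\le C\delta\Lambda^{2H_0-2}$. The same argument applies with $\Lambda=\rho^{-2/(\beta+2-2H_0)}$. ∎

These results have definite limits. They assume a Gaussian underlying series and a bounded disturbance, and they do not cover anti-persistent gait. For disturbances independent of the signal, the exact power of $\ln N$ remains between those in parts (i) and (iii) of Theorem 3. The logarithmic rates also mean that a short clinical record cannot determine $H$ accurately, by any method, without further assumptions on the trend.

In summary, the FM of a gait series of the form (1) obeys an explicit two-scale law, whose indices determine the Hurst exponent and survive arbitrary bounded trends. The same occupation numbers yield an estimator of $H$ with the best possible rate under bounded disturbances. The proofs apply equally to heartbeat and other records that fit this model.
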